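\documentclass[prd,nofootinbib,eqsecnum,tightenlines,11pt]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Covariant actions for spatially curved and anisotropic loop quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langlois, Liu, Noui and Wilson-Ewing obtained the effective dynamics of isotropic loop quantum cosmology from mimetic actions, except for the connection (`A') quantization. We solve the corresponding inverse problem for all diagonal Bianchi models of class A, by giving a necessary and sufficient condition for a Hamiltonian to be the reduction of a smooth local mimetic action. The extrinsic curvature (`K') quantization satisfies the condition, and its Bianchi IX sector forces the Boehmer-Vandersloot dynamics for the black hole interior. For the `A' quantization we find an exact covariant action, analytic around every Bianchi II, Bianchi IX and closed isotropic configuration but singular at flat space. This singularity is unavoidable: no covariant equations of finite order for the metric, the mimetic clock and the matter field can admit all the `A' solutions of type IX and have a regular general relativity limit.
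\end{abstract}

\maketitle

\section{Introduction}

According to general relativity, the generic approach to the initial singularity is anisotropic and is governed by spatial curvature, as in the Bianchi IX model. Loop quantum cosmology (LQC) replaces the singularity by a bounce, which for sharply peaked states is described by an effective Hamiltonian \cite{AS}. These Hamiltonians are constructed one model at a time, after symmetry reduction. It is therefore far from obvious that they are sectors of a single local and covariant theory, and agreement in the isotropic sector cannot decide the matter \cite{Bojowald}.

Mimetic gravity offers natural candidates for such a theory. The limiting curvature model of Chamseddine and Mukhanov \cite{CM} gives the LQC dynamics of the flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) space-time \cite{LLNW,BSS}. Langlois, Liu, Noui and Wilson-Ewing \cite{LLNW} extended this result to closed and open universes, where LQC has inequivalent versions known as the `F', `K' and `A' quantizations. They found actions for the first two. The third did not fit their ansatz, and they left anisotropic space-times open.

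Later work has mostly concerned isotropy or spherical symmetry. Lagrangians modified by a function of $\Box\phi$ alone do not give a polymer Bianchi I Hamiltonian \cite{BMM}, although the shear can be bounded by other means \cite{SYTQ}. Mimetic actions have been reconstructed for spherically symmetric polymer models \cite{BLLN,HL,GLSW}. Closest to our work is that of Giesel and Liu \cite{GL}, who showed that spatial covariance forces the Hamiltonian of a spherical dust shell to be its volume times a function of its momentum and spatial curvature, and gave the associated action. Recently, Afshordi and Giesel \cite{AG} obtained the flat FLRW bounce without an extra scalar mode, noting that curved and anisotropic models are not covered. As far as we know, no covariant action has been given for the loop quantized Bianchi II and IX models.

Here we determine exactly which Hamiltonians for the diagonal Bianchi models of class A descend from a smooth local mimetic action. The difficulty comes from the spatial curvature. A minisuperspace Hamiltonian depends on the structure constants of the symmetry group, and these are not regular functions of the local geometry. Our main result is a complete list of the combinations which a local action can produce. For Hamiltonians polynomial in the structure constants, it reduces to permutation symmetry and two elementary tests. We then settle the status of the three quantizations. The `K' and `F' quantizations have everywhere analytic actions. The `A' quantization also has an exact covariant action, but it is singular at flat space, and we prove at the level of solutions that this cannot be repaired.

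Section \ref{sec:mim} introduces the class of actions and their homogeneous reduction, and Sec.~\ref{sec:lqc} recalls the effective Hamiltonians. The criterion is derived in Sec.~\ref{sec:crit} and applied to LQC in Sec.~\ref{sec:app}. Its limitations are discussed in Sec.~\ref{sec:persp}.

\section{Mimetic Theories with Spatial Curvature}
\label{sec:mim}

\subsection{Action and Hamiltonian}

We write $\kappa=8\pi G$, $\phi_\mu=\nabla_\mu\phi$ and $X=\phi_\mu\phi^\mu$. The level sets of $\phi$ have unit normal $u_\mu=-\phi_\mu/\sqrt{-X}$, induced metric $q_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$, covariant derivative $D$ and extrinsic curvature $K_{\mu\nu}=q_\mu{}^\rho\nabla_\rho u_\nu$. Their Ricci tensor is a covariant expression in $g_{\mu\nu}$ and $\phi$,
\be
\Ric_{\mu\nu}=q_\mu{}^\alpha q_\nu{}^\beta q^{\rho\sigma}R_{\rho\alpha\sigma\beta}-KK_{\mu\nu}+K_{\mu\rho}K^\rho{}_\nu\,.
\ee
Such terms can be added to mimetic gravity without generating higher time derivatives in the synchronous gauge \cite{CMR,GL}. We use an auxiliary symmetric spatial tensor $B_{\mu\nu}$ and consider
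\be\label{action}
S=\int \de^4x\sqrt{-g}\left[\frac1\kappa\Big(B^{\mu\nu}K_{\mu\nu}-K\tr B+\F\Big)+\lambda(X+1)-\frac12\psi_\mu\psi^\mu\right],
\ee
where $\psi$ represents matter and
\be
\F=\F(B,\Ric,DB,D\Ric,\dots,D^nB,D^n\Ric)
\ee
for some finite $n$. We call $\F$ \emph{regular} if it is smooth for all values of its arguments and invariant under rotations of the spatial orthonormal frame. Parity-odd terms are allowed.

For a symmetric matrix $T$, or a triple of numbers $T_i$ viewed as a diagonal matrix, let
\be
Q(T)=\tfrac12\big[(\tr T)^2-\tr T^2\big]=T_1T_2+T_2T_3+T_3T_1\,.
\ee
The choice $\F=Q(B)+\frac12\tr\Ric$ gives $B_{\mu\nu}=K_{\mu\nu}$ and the Einstein-Hilbert term. More generally, when $\F$ contains no derivatives of $B$, eliminating $B$ is a Legendre transform. It yields, branch by branch, a higher-derivative scalar-tensor Lagrangian such as the arcsine of \cite{CM,LLNW}. Keeping $B$ makes the action single-valued.

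The equation for $\phi$ follows from the others by diffeomorphism invariance, so we may set $\phi=t$ in the action. With lapse $N$ and shift $N^a$ it becomes
\be
S=\int \de t\,\de^3x\left[\pi^{ab}\dot q_{ab}+\pi_\psi\dot\psi-N^a\mH_a-N\mH+\lambda\sqrt q\left(N-\frac1N\right)\right].
\ee
Here $\mH_a$ is the usual momentum constraint and, with $\rho$ the energy density of $\psi$,
\be
\pi^{ab}=\frac{\sqrt q}{2\kappa}\big(B^{ab}-q^{ab}\tr B\big)\,,\qquad \mH=\sqrt q\left(\rho-\frac{\F}{\kappa}\right).
\ee
The relation between $B$ and $\pi$ is invertible. Varying $\lambda$ and $N$ gives $N=1$ and $2\lambda\sqrt q=\mH$. What remains is a Hamiltonian system for $(q_{ab},\pi^{ab})$ with three first class constraints. For any $\F$ there are thus at most three gravitational degrees of freedom, the two tensor modes and the mimetic scalar. The mimetic dust has density $-2\lambda$.

\subsection{Homogeneous Space-Times}
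\label{sec:hom}

From now on, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$, without summation. The diagonal Bianchi metrics of class A are
\be\label{metric}
\de s^2=-\de t^2+\sum_i a_i(t)^2(\omega^i)^2\,,\qquad \de\omega^i=-\nu_i\,\omega^j\wedge\omega^k\,.
\ee
The signs of the constants $\nu_i$ distinguish the types I, II, VI$_0$, VII$_0$, VIII and IX. In type II exactly one $\nu_i$ is nonzero, and in type IX all three are nonzero with the same sign. Let $V=a_1a_2a_3$, and define $\mu_i$ and $r_i$ by
\be\label{mu}
\mu_j+\mu_k=\frac{\nu_i a_i^2}{V}\,,\qquad r_i=\mu_j\mu_k\,.
\ee
The orthonormal frame $e_i$ dual to $a_i\omega^i$ obeys $[e_j,e_k]=(\mu_j+\mu_k)e_i$, and the $\mu_i$ are the components of its spin connection. By Milnor's formulas \cite{Milnor}, for any tensor $T$ with constant frame components,
\be\label{milnor}
D_iT=\mu_i\,J_iT\,,\qquad \Ric=2\,\mathrm{diag}(r_1,r_2,r_3)\,,
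\ee
where $J_i$ generates rotations about $e_i$, with $J_iv=e_i\times v$ on vectors. For a diagonal $T$, the only nonzero derivatives are
\be\label{DT}
D_iT_{jk}=D_iT_{kj}=\mu_i(T_j-T_k)\,.
\ee

We take $B=\mathrm{diag}(b_1,b_2,b_3)$. Then $\F$ reduces to a function $f(b,\mu)$ on $\mathbb R^6$. For a cell of unit fiducial volume, the reduced Lagrangian is
\be\label{reduced}
L=-\frac1\kappa\sum_i\xi_i\,\dot p_i+\pi_\psi\dot\psi-\mH\,,\qquad \mH=V\left(\rho-\frac{f(b,\mu)}{\kappa}\right),
\ee
with $p_i=a_ja_k$ and $\xi_i=a_ib_i$, so that $\{\xi_i,p_i\}=\kappa$.

The reduced equations are equivalent to the full ones, by the usual symmetric criticality argument \cite{Palais}. The rotations by $\pi$ about the $e_i$ are automorphisms of the Bianchi algebra which preserve the ansatz. They leave no nonzero vector invariant, and the symmetric tensors they leave invariant are diagonal. Hence the momentum constraint and the off-diagonal equations hold identically. When the action is varied within the ansatz, the spatial integrations by parts produce the divergence of an invariant vector, which is zero. The diagonal equations are therefore those of \eqref{reduced}. The same reasoning applies to the FLRW and Kantowski-Sachs metrics, whose isotropy groups also leave no vector invariant.

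Finally, $\mH=2\lambda V$ is conserved. As usual, the comparison with LQC is made in the sector without mimetic dust, where $\mH=0$ is the scalar constraint.

\section{Curved Loop Quantum Cosmology and its Effective Dynamics}
\label{sec:lqc}

For the metrics \eqref{metric}, the densitized triad has components $p_i$ and the Ashtekar-Barbero connection has components
\be
c_i=a_i(\gamma b_i+\mu_i)\,,
\ee
where $\gamma$ is the Barbero-Immirzi parameter. Since $a_i\mu_i$ is the derivative of $\frac12\sum_l\nu_la_l^2$ with respect to $p_i$, the $c_i$ commute and $\{c_i,p_i\}=\kappa\gamma$. General relativity corresponds to $f=Q(b)+Q(\mu)$.

The effective theory involves edges of physical length $\sqrt\Delta$, where $\Delta$ is the area gap. Their fiducial length is $\bar\mu_i=\sqrt\Delta/a_i$ \cite{AWE1}. We set $\ell=\gamma\sqrt\Delta$, fix the orientation of the triad and, as in \cite{LLNW}, neglect inverse triad corrections. The three quantizations then have Hamiltonians of the form \eqref{reduced}.

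The `K' quantization \cite{Vandersloot,SWE} replaces $\gamma\xi_i$ by $\sin(\bar\mu_i\gamma\xi_i)/\bar\mu_i$, which gives
\be\label{fK}
f_K=\frac{1}{\ell^2}\,Q(\sin\ell b)+Q(\mu)\,.
\ee
The `A' quantization replaces $c_i$ by $\sin(\bar\mu_ic_i)/\bar\mu_i$. It was introduced for the Bianchi II and IX models \cite{AWE2,WE} and then applied to the closed FLRW model \cite{CK}. It gives
\be\label{fA}
f_A=Q(s)+Q(\mu)\,,\qquad s_i=\frac1\ell\sin\big(\ell b_i+\sqrt\Delta\,\mu_i\big)-\frac{\mu_i}{\gamma}\,.
\ee
The overall sign of the $\nu_i$ in \eqref{fA} is a convention which varies in the literature. We take $\nu_i\ge0$ for types II and IX, and indicate the changes needed for the other sign. At $\mu=0$, both \eqref{fK} and \eqref{fA} give the Bianchi I Hamiltonian of \cite{AWE1}.

The `F' quantization uses holonomies around closed loops. Among the curved models considered here, it is available for the closed FLRW space-time \cite{APSV,SKL}, where $b_i=b$, $\mu_i=m$ and $m^2=k/a^2$. There,
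\be\label{fF}
f_F=\frac{3}{\ell^2}\Big[\sin^2\ell b-\sin^2\big(\sqrt\Delta\,m\big)\Big]+3\left(1+\frac1{\gamma^2}\right)m^2\,.
\ee

\section{Bianchi Hamiltonians from Covariant Actions}
\label{sec:crit}

Our aim in this section is to find all the functions $f(b,\mu)$ which are reductions of a regular $\F$. We first identify the conditions imposed by locality. We then solve them, and show that every solution is produced by an action.

\subsection{Necessary Conditions}
\label{sec:nec}

For a permutation $\sigma$, the change of frame
\be\label{perm}
e_i\longmapsto\mathrm{sgn}(\sigma)\,e_{\sigma(i)}
\ee
is a rotation. It preserves the form of the commutators and permutes the pairs $(b_i,\mu_i)$. Thus $f$ must be \emph{symmetric}, that is, invariant under permutations of these pairs.

Further conditions come from the configurations with additional symmetry. For a function which is smooth in $b$ and polynomial in $\mu$, not necessarily symmetric, they are the following.
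\begin{itemize}
\item[(L)] On the locally rotationally symmetric locus $b_2=b_3$, $\mu=(w,m,m)$, the function is a polynomial in $m$ and $wm$, with coefficients depending on $b$. The same holds for the other two axes.
\item[(I)] On the isotropic locus $b_1=b_2=b_3$, $\mu=(m,m,m)$, the function is even in $m$.
\end{itemize}
Both conditions are preserved by sums and products. For example, $Q(\mu)$ satisfies both, $\sum_i\mu_i^2$ violates (L), and $\mu_1\mu_2\mu_3$ violates (I).

All frame components of $D^nB$ and $D^n\Ric$ are polynomials in $(b,\mu)$ satisfying (L) and (I). This is clear for $n=0$, and we proceed by induction. Let $T$ be one of these tensors. On the locus in (L), the rotations about $e_1$ preserve the commutators, the metric and $B$, so $J_1T=0$. By \eqref{milnor},
\be\label{LRSder}
D_1T=0\,,\qquad D_2T=m\,J_2T\,,\qquad D_3T=m\,J_3T\,,
\ee
and (L) passes from $T$ to $DT$. On the isotropic locus $J_iT=0$ for all $i$, so $DT=0$ and (I) holds.

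\subsection{A Normal Form}
\label{sec:normal}

Let $f$ be smooth in $b$ and polynomial in $\mu$, and suppose that it satisfies (L) and (I). We sort its monomials $\mu_1^{\alpha_1}\mu_2^{\alpha_2}\mu_3^{\alpha_3}$ using the integers $d_i=\alpha_j+\alpha_k-\alpha_i$. These have the same parity, and at most one is negative because $d_j+d_k=2\alpha_i$. If none is negative, the monomial equals
\be
\prod_i r_i^{d_i/2}\qquad\text{or}\qquad \mu_1\mu_2\mu_3\prod_i r_i^{(d_i-1)/2}\,,
\ee
according to the parity. If $d_i=-n<0$, it equals $\mu_i^n\,r_j^{\alpha_k}r_k^{\alpha_j}$. Therefore $f$ is a finite sum
\be\label{split}
f=g(b,r)+\mu_1\mu_2\mu_3\,h(b,r)+\sum_i\sum_{n\ge1}\mu_i^n\,h_{in}(b,r_j,r_k)\,,
\ee
with coefficients smooth in $b$ and polynomial in the $r_i$.

Restrict \eqref{split} to $b_2=b_3$ and $\mu=(w,m,m)$. The monomials in which the power of $w$ exceeds that of $m$ by $n\geq1$ come only from $w^nh_{1n}(b,wm,wm)$. By (L), $h_{1n}$ vanishes when $b_2=b_3$ and $r_2=r_3$. Taylor's formula then expresses $h_{1n}$ as a combination of $b_2-b_3$ and $r_2-r_3$. The other two axes are treated in the same way.

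In particular, the last sum in \eqref{split} vanishes on the isotropic locus. There $g$ is even in $m$ and the second term is odd. By (I), $h$ vanishes when all the $b_i$ are equal and all the $r_i$ are equal. It is thus a combination of the differences $b_j-b_k$ and $r_j-r_k$. In front of each difference we write $\mu_1\mu_2\mu_3=r_i\mu_i$. We arrive at the finite sum
\be\label{normal}
f=g(b,r)+\sum_i\sum_{n\ge1}\mu_i^n\Big[(b_j-b_k)\,g_{in}(b,r)+(r_j-r_k)\,\tilde g_{in}(b,r)\Big].
\ee
Its coefficients are smooth in $b$ and polynomial in $r$. They are polynomial in $b$ as well if $f$ is.

Hence $f$ is a smooth function of finitely many of the quantities
\be\label{gen}
b_i\,,\qquad r_i\,,\qquad \mu_i^n(b_j-b_k)\,,\qquad \mu_i^n(r_j-r_k)\qquad(n\ge1)\,,
\ee
which we call the \emph{generators}. By inspection, each generator satisfies (L) and (I).

\subsection{Construction of the Action}
\label{sec:constr}

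The generators refer to individual axes, and the projectors on these axes are not regular tensors where eigenvalues coincide. We avoid projectors by using tensors of rank three, with one slot for each axis.

Call a tensor \emph{local} if it is obtained from $q_{ab}$, $\epsilon_{abc}$, $B$, $\Ric$ and their derivatives by products, contractions and linear combinations. Evaluate a local tensor $T_{abc}$ on a class A configuration. Invariance under the rotations by $\pi$ forces its components to vanish unless the three indices are distinct. By \eqref{perm}, these components are all determined by the polynomial $f=T_{123}$. If $P_i$ exchanges the pairs $(b_j,\mu_j)$ and $(b_k,\mu_k)$, then
\be\label{Tcomp}
T_{132}=-P_1f\,,\qquad T_{321}=-P_2f\,,\qquad T_{213}=-P_3f\,,
\ee
while $T_{231}$ and $T_{312}$ are the cyclic permutations of $f$. Let $\mathcal M$ be the vector space of polynomials $f$ which arise in this way.

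The space $\mathcal M$ contains $1$, which comes from $\epsilon_{abc}$. It is stable under multiplication by $b_i$ and $r_i$, since one can act with $B$ or $\frac12\Ric$ on the $i$-th slot. It is also stable under the curl $C_i$ on the $i$-th slot, for instance $(C_1T)_{abc}=\epsilon_a{}^{de}D_dT_{ebc}$. From \eqref{milnor},
\be
(C_1T)_{123}=D_2T_{323}-D_3T_{223}=-\mu_2(T_{123}+T_{321})-\mu_3(T_{123}+T_{213})\,.
\ee
Using \eqref{Tcomp} and cyclic symmetry, the curls act on $f$ as
\be
C_i=-(Y_j+Y_k)\,,\qquad Y_if\equiv\mu_i\,(f-P_if)\,.
\ee
This system can be inverted, $Y_i=\frac12(C_i-C_j-C_k)$, so each $Y_i$ preserves $\mathcal M$. Since $\mu_i$ is invariant under $P_i$,
\be
Y_i^n\,b_j=2^{n-1}\mu_i^n(b_j-b_k)\,,\qquad Y_i^n\,r_j=2^{n-1}\mu_i^n(r_j-r_k)\,.
\ee
By \eqref{normal}, $\mathcal M$ contains every polynomial satisfying (L) and (I). If such a polynomial $f$ is symmetric, and $T$ is a corresponding local tensor, then
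\be\label{lift}
\F=\tfrac16\,\epsilon^{abc}\,T_{abc}
\ee
is a local scalar which reduces to $f$.

To go beyond polynomials we use a theorem of Schwarz \cite{Schwarz}. It states that if a compact Lie group acts orthogonally on $\mathbb R^d$, and $I_1,\dots,I_p$ generate its algebra of invariant polynomials, then every smooth invariant function is a smooth function of $I_1,\dots,I_p$.

Suppose that $f$ is symmetric and that $f=\Phi(z)$, where $\Phi$ is smooth and $z\in\mathbb R^d$ lists the generators up to some value of $n$. Permutations act on this list by signed permutations. Averaging over them, we may assume that $\Phi$ is invariant, so that $\Phi=\hat\Phi(I_1,\dots,I_p)$ with $\hat\Phi$ smooth. Each $I_\alpha(z(b,\mu))$ is a symmetric polynomial satisfying (L) and (I). By \eqref{lift}, it is the reduction of a local scalar $\F_\alpha$. Then $\F=\hat\Phi(\F_1,\dots,\F_p)$ is regular and reduces to $f$.

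\subsection{The Criterion}

Conversely, let $\F$ be regular. Its reduction is symmetric, and is a smooth function of finitely many components of the tensors $D^nB$ and $D^n\Ric$. By Secs.~\ref{sec:nec} and \ref{sec:normal}, these components are polynomials in the generators. So $f$ is a smooth function of finitely many generators.

Suppose in addition that this $f$ is polynomial in $\mu$. For $b_2=b_3$ and $\mu=(r/m,m,m)$, the generators have limits as $m\to0^+$ at fixed $r>0$. Then $f$ is a Laurent polynomial in $m$ which stays bounded, so it has no negative powers, and this is (L). On the isotropic locus the generators reduce to $b$, $m^2$ and $0$, which gives (I). We have proved the following.

\medskip\noindent\textbf{Theorem 1.} \emph{A class A Hamiltonian \eqref{reduced} is the reduction of an action \eqref{action} with regular $\F$ if and only if $f$ is symmetric and is a smooth function of finitely many of the generators \eqref{gen}. If $f$ is smooth in $b$ and polynomial in $\mu$, this holds if and only if $f$ is symmetric and satisfies (L) and (I). If $f$ is also polynomial in $b$, then $\F$ can be chosen polynomial.}
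\medskip

The last statement allows one to test a derivative expansion order by order. Spatial derivatives do enter the action in general. For example, $\sum_i\mu_i^2(b_j-b_k)^2$ is the reduction of $\frac12D_aB_{bc}D^aB^{bc}$.

The limit used above also relates cosmology to black holes. For the Kantowski-Sachs metric $-\de t^2+a_1^2\de x^2+a_2^2\de\Omega^2$, one has $\Ric=\mathrm{diag}(0,a_2^{-2},a_2^{-2})$, and all spatial derivatives of $B$ and $\Ric$ vanish. The configurations $\mu=(r/m,m,m)$ with $r,m>0$ are of type IX and have $\Ric=2\,\mathrm{diag}(m^2,r,r)$. By \eqref{LRSder}, the derivatives of $B$ and $\Ric$ tend to zero with $m$. Hence, for every regular $\F$,
\be\label{KS}
f_{\rm KS}(b_1,b_2,a_2)=\lim_{m\to0^+}f\Big(b_1,b_2,b_2;\frac{1}{2ma_2^2},m,m\Big)\,.
\ee
The Bianchi IX Hamiltonian therefore determines that of the homogeneous black hole interior.

\section{Effective Loop Quantum Cosmology and Locality}
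\label{sec:app}

\subsection{The `K' and `F' Quantizations}

Since $Q(\mu)=r_1+r_2+r_3$, the function $f_K$ satisfies the criterion. No spatial derivatives are needed, and we can take
\be\label{FK}
\F_K=\frac1{\ell^2}\,Q(\sin\ell B)+\frac12\tr\Ric\,,
\ee
where the sine of a matrix is defined by its power series. This single analytic action gives \eqref{fK} for all six types of class A. It also gives the `K' dynamics of the flat, closed and open FLRW models. There is no conflict with \cite{BMM}, because the correction depends on more than the trace of the extrinsic curvature.

By \eqref{KS}, any regular action whose Bianchi IX sector is \eqref{fK} has
\be
f_{\rm KS}=\frac{2\sin\ell b_1\sin\ell b_2+\sin^2\ell b_2}{\ell^2}+\frac1{a_2^2}\,.
\ee
This is the effective Hamiltonian of Boehmer and Vandersloot \cite{BV}, with fiducial edge lengths $\sqrt\Delta/a_1$ and $\sqrt\Delta/a_2$. No other polymerization of the black hole interior can share a regular action with the `K' quantized Bianchi IX model.

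The `F' quantization is obtained by adding the curvature potential of \cite{LLNW},
\be
\F_F=\F_K+\frac3{\ell^2}\big(\zeta-\sin^2\!\sqrt\zeta\,\big)\,,\qquad \zeta=\frac\Delta6\tr\Ric\,.
\ee
The new term is an entire function of $\zeta$. It gives \eqref{fF} for the closed model and leaves the Bianchi I sector unchanged. On FLRW configurations, any real analytic $\F$ is an analytic function of $b$ and $k/a^2$. The hyperbolic sine proposed in \cite{LLNW} for the open model is thus the only extension of \eqref{fF} compatible with an analytic action.

\subsection{An Exact Action for the `A' Quantization}

The function $f_A$ does not satisfy the criterion. At $b_2=b_3$ and $\mu=(w,0,0)$ the generators are independent of $w$, whereas $f_A=s_2(2s_1+s_2)$ is not. The failure is already visible in the first quantum correction,
\be
f_A=Q(b)+Q(\mu)-\frac{\Delta}{6\gamma}\sum_i(\gamma b_i+\mu_i)^3(b_j+b_k)+O(\Delta^2)\,,
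\ee
which violates both (L) and (I).

An exact action nevertheless exists if $\F$ is allowed to be singular away from the configurations of interest. To construct it, we must recover the spin connection from local tensors. The Ricci eigenvalues do not always determine a type IX geometry \cite{RS}: when $\mu_1=0$, they fix only the product $\mu_2\mu_3$. One derivative turns out to be enough. With $\br=\frac12\Ric$, and $\mathrm{adj}$ the adjugate matrix, define
\be
M=(\tr\br^2)\,\mathbb I-2\,\mathrm{adj}\,\br\,,\qquad W_{ab}=\tfrac12D_a\br_{cd}\,D_b\br^{cd}+(\det\br)\,q_{ab}\,,
\ee
and
\be\label{Gamma}
\Theta=\tfrac12\big(M^{-1}W+WM^{-1}\big)+(\tr\br)\,\mathbb I-\br\,,\qquad \Gamma=\frac{\Theta}{\sqrt{\tr\Theta}}\,.
\ee
These definitions assume no symmetry. The tensor $\Gamma$ is real analytic on the open set $\mathcal U$ where $\det M>0$ and $\tr\Theta>0$.

On a class A configuration all these tensors are diagonal. Using \eqref{DT} and $\det\br=\mu_i^2r_i^2$, we find
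\be
M_i=r_i^2+(r_j-r_k)^2\,,\qquad W_i=\mu_i^2M_i\,.
\ee
If $M_i=0$, then $r_i=0$ and $r_j^2=r_jr_k=\mu_i^2r_i=0$, so the slice is flat. Flatness requires two of the $\mu_i$ to vanish, which by \eqref{mu} happens only in types I and VII$_0$. For types II and IX we therefore have $\det M>0$, and
\be
\Theta_i=\mu_i^2+r_j+r_k=\tau\mu_i\,,\qquad \tau\equiv\sum_l\mu_l=\frac1{2V}\sum_l\nu_la_l^2>0\,.
\ee
It follows that $\tr\Theta=\tau^2$ and $\Gamma=\mathrm{diag}(\mu_1,\mu_2,\mu_3)$. In the convention $\nu_i\le0$, one reverses the sign of $\Gamma$ in \eqref{Gamma}. Comparing with \eqref{fA} gives the result.

\medskip\noindent\textbf{Theorem 2.} \emph{The set $\mathcal U$ contains all diagonal Bianchi II and Bianchi IX configurations, including the closed FLRW ones. The action \eqref{action} with}
\be\label{FA}
\F_A=Q\!\left(\frac1\ell\sin\big(\ell B+\sqrt\Delta\,\Gamma\big)-\frac\Gamma\gamma\right)+\frac12\tr\Ric
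\ee
\emph{is real analytic on $\mathcal U$ and reproduces exactly the `A' effective dynamics of these models.}
\medskip

This covers the case excluded in \cite{LLNW}. One can even use a regular action on any given compact set of type II and IX configurations. Let $\chi$ be a smooth function which vanishes below a small positive threshold and equals one above twice that threshold, in Planck units. Then
\be\label{cutoff}
\F=\F_K+\chi(\det M)\,\chi(\tr\Theta)\,(\F_A-\F_K)
\ee
is regular and agrees with $\F_K$ near flat space. If the threshold is small enough, it agrees with $\F_A$ near the compact set. Any obstruction must therefore come from the boundary of the Bianchi phase space.

\subsection{The Obstruction at Flat Space}

Theorem 1 excludes a regular action \eqref{action} whose reduction is $f_A$. It leaves open the possibility of obtaining the same space-times with other momenta, with higher time derivatives, or from equations which are not variational. To address this, we now work directly with solutions.

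Consider a system of covariant equations $E[g,\phi,\psi]=0$, with any multipliers and auxiliary fields eliminated. We assume that $E$ is a function of the fields and finitely many of their derivatives at a point, that is, of a finite jet. Let $j_0$ be the jet at the origin of the Minkowski metric with $\phi=t$ and $\psi=0$. We assume that $E$ is continuous near $j_0$ and differentiable at $j_0$. Suppose finally that all Bianchi IX solutions of the `A' dynamics, with $\phi$ equal to proper time, solve $E=0$.

Fix $\theta\in(0,\pi)$ and take
\be
\nu_1=\delta\,,\qquad \nu_2=\nu_3=\nu\equiv\frac{\sin\theta}{\sqrt\Delta}\,.
\ee
This is of type IX for every $\delta>0$. An explicit coframe satisfying \eqref{metric} is
\be\label{coframe}
\omega^1=\de x-\frac{\delta\,(y\,\de z-z\,\de y)}{2\Pi}\,,\qquad \omega^2+i\omega^3=e^{-i\nu x}\,\frac{\de y+i\,\de z}{\Pi}\,,
\ee
with $\Pi=1+\frac14\delta\nu(y^2+z^2)$. Since $f_A$ is symmetric, the conditions $a_2=a_3$ and $b_2=b_3$ are preserved by the evolution. Under these conditions $\mu=(w,m,m)$, with
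\be
m=\frac{\delta\,a_1}{2a_2^2}\,,\qquad w=\frac{\nu}{a_1}-m\,,\qquad f_A=s_2(2s_1+s_2)+m(2w+m)\,.
\ee
For small $\varepsilon$ and small $\delta\ge0$, we choose at $t=0$
\be
\begin{gathered}
a_1=1+\varepsilon\,,\qquad a_2=1\,,\qquad \sqrt\Delta\,c_1=\theta\,,\qquad \ell b_2=\arcsin(\sqrt\Delta\,m)-\sqrt\Delta\,m\,,\\
\psi=0\,,\qquad \dot\psi=\sqrt{2m(2w+m)/\kappa}\,.
\end{gathered}
\ee
These data have $s_2=0$ and satisfy the constraint $\kappa\rho=f_A$. They are continuous in $\delta$, while Hamilton's equations and the coframe \eqref{coframe} are analytic in $\delta$. As $\delta\to0$, the fields therefore converge near the origin, together with all their derivatives, to those of the solution with $\delta=0$.

This solution can be found exactly. At $\delta=0$ we have $\pi_\psi=0$ and $s_2=\ell^{-1}\sin(\ell\xi_2/a_2)$, and initially $\xi_2=0$. On the surface $\xi_2=0$, all first derivatives of $Vf_A$ vanish except $\partial(Vf_A)/\partial\xi_2=2p_2s_1$. The kinetic term in \eqref{reduced} is $-(\xi_1\dot p_1+2\xi_2\dot p_2)/\kappa$. Hence $\xi_1$, $\xi_2$ and $p_1$ are constant, and $\dot p_2=p_2s_1$. In particular $a_2=1$, and $c_1=\gamma\xi_1+\nu$ is constant. The limit is
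\be\label{limit}
\de s^2=-\de t^2+a_1(t)^2\de x^2+\de y^2+\de z^2\,,\qquad \ell\,\dot a_1=a_1\sin\frac{\theta}{a_1}-\sin\theta\,,
\ee
with $\phi=t$ and $\psi=0$. Its slices are flat, yet its evolution still depends on $\theta$.

Let $j_\varepsilon$ be the jet of \eqref{limit} at the origin. At $\varepsilon=0$ the solution is $a_1=1$, so this notation agrees with the definition of $j_0$. By continuity, $E(j_\varepsilon)=0$ for small $\varepsilon$. Linearizing \eqref{limit} gives
\be
a_1=1+\varepsilon\,e^{\sigma t}+O(\varepsilon^2)\,,\qquad \sigma(\theta)=\frac{\sin\theta-\theta\cos\theta}{\ell}\,.
\ee
Differentiating $E(j_\varepsilon)=0$ at $\varepsilon=0$, we see that the metric perturbation $e^{\sigma t}\de x^2$ solves the linearized equations at the origin.

On a perturbation $h(t)\,\de x^2$, these equations take the form of a finite sum $\sum_nE_nh^{(n)}(0)=0$, with coefficients independent of $\theta$. Since $\ell\,\sigma'(\theta)=\theta\sin\theta>0$, the polynomial $\sum_nE_n\sigma^n$ vanishes on an interval. All the $E_n$ are therefore zero. By covariance, the same holds with $\de x$ replaced by any constant spatial one-form, and the squares of these span the symmetric spatial tensors. In the convention $\nu_i\le0$, the proof is the same with $\delta<0$ and $\theta\in(-\pi,0)$. This establishes our last result.

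\medskip\noindent\textbf{Theorem 3.} \emph{Let $E[g,\phi,\psi]=0$ be covariant equations of finite order, continuous near the Minkowski jet $j_0$ and differentiable at $j_0$. Suppose that they admit all Bianchi IX solutions of the `A' dynamics, with $\phi$ equal to proper time. Then their linearization at $j_0$ vanishes on every metric perturbation $h_{ab}(t)\,\de x^a\de x^b$.}
\medskip

The linearized Einstein equations require $\ddot h_{ab}=0$ for traceless $h_{ab}(t)$. Equations satisfying the hypotheses of the theorem thus have no kinetic term for the graviton, and no general relativity limit. This applies to mimetic theories, to theories which depend on $\phi$ only through its foliation, and to purely metric theories. If the equations have finitely many branches, each continuous and differentiable as above, then passing to subsequences in $\delta$, $\varepsilon$ and $\theta$ gives the same conclusion for at least one branch.

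The proof does not rely on the Planck regime. It uses the solutions only where their curvature is arbitrarily small, and it needs only values of $\theta$ close to zero. The Hopf fibres then have length about $4\pi\sqrt\Delta/\sin\theta\gg\sqrt\Delta$, and the radius $(\delta\nu)^{-1/2}$ of the base sphere tends to infinity. The `A' dynamics is sensitive to the length of these fibres even when the local geometry no longer records it.

\section{Perspectives}
\label{sec:persp}

We have characterized the diagonal class A Hamiltonians which come from a regular mimetic action, and given a procedure for constructing the action. This extends the correspondence of \cite{LLNW} to space-times which are both anisotropic and spatially curved. It also separates the quantization prescriptions. The `K' and `F' quantizations are sectors of analytic theories. The `A' quantization is a sector of the theory \eqref{FA}, which is singular at flat space, and Theorem 3 shows why it has to be. Singh and Wilson-Ewing \cite{SWE} favoured the `K' quantization over the `A' quantization because it bounds the expansion and the shear. Locality leads to the same preference by an argument at low curvature.

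The obstruction has a precise scope. It does not apply to a compact part of the Bianchi phase space, as \eqref{cutoff} shows. Nor does it apply to nonlocal theories, or to theories with further fields such as a preferred triad. An effective description of loop quantum gravity which contains the whole `A' dynamics and has a regular general relativity limit would need some structure of this kind.

We have not derived these actions from loop quantum gravity, and we make no claim about the stability of their inhomogeneous perturbations. Mimetic theories often suffer from ghost or gradient instabilities \cite{FGM,TK}. Theorem 1 fixes $\F$ only up to terms which vanish on the homogeneous configurations, and it would be interesting to know whether stability can fix some of this freedom. Another natural step is to extend the criterion to non-diagonal metrics and to the Bianchi models of class B, where invariant vectors exist and the argument of Sec.~\ref{sec:hom} no longer applies.

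\end{document}
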